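\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\MLE}{\mathrm{MLE}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
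\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp and uniform accuracy of the saddlepoint approximation\\ for maximum likelihood estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an observation is a sum of $n$ unobserved terms, its likelihood can be replaced by the saddlepoint approximation. Goodman showed that this moves the maximum likelihood estimate (MLE) by $O(n^{-2})$, $O(n^{-3/2})$ or $O(n^{-1})$, under structural identifiability conditions, for a fixed number of observations away from the boundary of the sample space. We replace the three rates by one inequality. For any number $k$ of observations, the error in a parameter is at most a constant times $k/n$, times the standard error of that parameter, times the largest standard error in any direction. No identifiability structure is assumed. We require that the largest standard error be at most $cn^{1/6}k^{-1/2}$, and we show that this requirement and the inequality are both optimal up to constants. In particular we obtain the extension to non-zero saddlepoints that Goodman conjectured.

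The summands need not be identically distributed, and count data may include small and zero counts. For finitely supported summands we determine the worst case over the whole sample space. The error in a well-identified model is $O(n^{-2})$ if the support is smooth in the sense of toric geometry. For every other support it is $O(n^{-1})$, and this order is attained.
\end{abstract}

\section{Introduction}

Suppose that a random vector $X\in\R^d$ has cumulant generating function $K(s;\theta)=\log\E(e^{sX})$, where $\theta\in\R^p$ is a parameter. The saddlepoint approximation \cite{Daniels} to the likelihood $L(\theta;x)$ of an observation $x$ is
\begin{equation}\label{SPA}
\hat L(\theta;x)=\frac{\exp(K(\hat s;\theta)-\hat sx)}{\sqrt{\det(2\pi K''(\hat s;\theta))}},\qquad\text{where }K'(\hat s;\theta)=x.
\end{equation}
Its maximiser $\hat\theta_\MLE$ is used in place of the true MLE $\theta_\MLE$ in models for count time series, capture--recapture experiments and branching processes \cite{PDF,ZBF,DHK}, and is now available in general-purpose software \cite{OFG2}.

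The basic results on its accuracy are due to Goodman \cite{Goodman}. Let $X$ be a sum of $n$ i.i.d.\ terms, with $x/n$ near a fixed interior point. If the leading term of $\log\hat L$ has a non-degenerate maximum, then $|\theta_\MLE-\hat\theta_\MLE|=O(n^{-2})$ \cite[Theorem~2]{Goodman}. If instead $\theta=(\omega,\nu)$ and the mean depends only on $\omega$, the errors are $O(n^{-3/2})$ for $\omega$ and $O(n^{-1})$ for $\nu$, provided $x/n$ is within $O(n^{-1/2})$ of a model mean \cite[Theorem~6]{Goodman}. Goodman conjectured that a similar result holds without this proviso. Oketch, Fewster \& Goodman \cite{OFG} have since found a computable approximation to the leading term of the error, again in two identifiability classes and near an interior point. For the density itself much more is known, including results for non-identical summands and growing dimension \cite{Jensen,Katsevich}.

The results on MLEs leave out three common situations: models in neither identifiability class, a number of observations that grows with $n$, and small counts. The last is the most delicate, because the approximation \eqref{SPA} is then not asymptotically correct. For a Poisson observation $x=1$, for instance, $\hat L/L=e/\sqrt{2\pi}$ whatever the value of $n$.

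This paper treats all three. For $k$ observations with $n$ summands each, and any linear function $a\theta$ of the parameter, we prove
\begin{equation}\label{headline}
|a\theta_\MLE-a\hat\theta_\MLE|\le C\,\frac kn\,\se(a)\,\se_{\max}
\qquad\text{whenever}\qquad \se_{\max}\le c\,n^{1/6}k^{-1/2}.
\end{equation}
Here the standard errors are computed from the saddlepoint likelihood, and $\theta_\MLE$ is a local maximiser, as in \cite{Goodman}. With $k=1$ and standard errors of order $n^{-1/2}$ or $1$, the three possible products give Goodman's three rates. Small counts do no harm as long as a summand can take the value $0$ and each unit vector: the error in $\log\hat L$ may be of order one, but its dependence on $\theta$ remains $O(1/n)$. For finite supports, this condition at every vertex turns out to be necessary as well as sufficient.

\paragraph*{Outline of the paper}
Section~\ref{s:results} states the results. Section~\ref{s:structure} sets up a recursion for the score that stays regular at the boundary. Theorems~\ref{T:score}, \ref{T:MLE} and~\ref{T:finite} are proved in Section~\ref{s:proofs}, and Section~\ref{s:conclusion} lists what remains open. Two lemmas, the corollaries and the examples showing sharpness are proved in the appendices.

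\section{Main results}\label{s:results}

\subsection{Setup and notation}

Let $\cR\subset\R^p$ be open and let $\cT$ be a compact metric space of \emph{types}. For each $\tau\in\cT$ and $\theta\in\cR$ we are given the distribution of a random vector $Y\in\R^d$. An observation with $n$ summands is
\[
X=Y^{(1)}+\dots+Y^{(n)},
\]
where the summands are independent and have known types $\tau_1,\dots,\tau_n$. If $\cT$ is a single point, this is the i.i.d.\ setting of \cite{Goodman}. Gradients and dual variables are row vectors, and $\nabla$ means $\nabla_\theta$.

We treat three cases together. Each has a generating function $G_\tau(\zeta;\theta)$, a contour $\{\zeta(\phi):\phi\in\Phi\}$ through a real point $z$, and differential operators $D_1,\dots,D_d$:
\[
\begin{array}{lllll}
 & G_\tau(\zeta;\theta) & \zeta_i(\phi) & \Phi & D_i\\[3pt]
\text{(D) densities} & \E(e^{\zeta Y}) & z_i+\ii\phi_i & \R^d & \partial/\partial\zeta_i\\[2pt]
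\text{(L) lattice data, }Y\in\Z^d & \E(e^{\zeta Y}) & z_i+\ii\phi_i & [-\pi,\pi]^d & \partial/\partial\zeta_i\\[2pt]
\text{(C) counts, }Y\in\Z_+^d & \E(\prod_i\zeta_i^{Y_i}) & z_ie^{\ii\phi_i} & [-\pi,\pi]^d & \zeta_i\,\partial/\partial\zeta_i
\end{array}
\]
In case (C) the point $z$ ranges over $[0,\infty)^d$, so $z_i=0$ is allowed.

Fix a compact set $\cS$ of pairs $(z,\theta)$. We assume the following for all types and all $(z,\theta)$ in a (relatively) open neighbourhood of $\cS$.
\begin{itemize}
\item[(A1)] The expectation defining $G_\tau$ converges absolutely on the contours through these points. On the union of these contours, $G_\tau$ and its $\theta$-derivatives up to order four are jointly continuous in $(\tau,\zeta,\theta)$.
\item[(A2)] In case (D), there are constants $\delta,\gamma>0$ such that
\[
|G_\tau(z+\ii\phi;\theta)|\le(1+\delta|\phi|^2)^{-\delta}\,G_\tau(z;\theta),
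\]
and the first two $\theta$-derivatives of $G_\tau(z+\ii\phi;\theta)$ are bounded by $\gamma(1+|\phi|)^\gamma$.

In case (L), $|G_\tau(z+\ii\phi;\theta)|<G_\tau(z;\theta)$ for $\phi\in\Phi\setminus\{0\}$.

In case (C), $\P(Y=0)>0$ and $\P(Y=e_i)>0$ for each unit vector $e_i$.
\end{itemize}
In cases (D) and (L) these conditions have the same form as those of \cite{Goodman}. We use four $\theta$-derivatives, as in \cite{OFG}, where \cite[Theorem~2]{Goodman} uses two. By (A1), the $\theta$-derivatives of $G_\tau$ are holomorphic in $\zeta$, being locally uniform limits of difference quotients.

Write $\kappa=\frac1n\sum_{j=1}^n\log G_{\tau_j}$ and $y=x/n$, with $x\in\Z^d$ in cases (L) and (C). We call $(x,\theta)$ \emph{admissible} if the saddlepoint equation
\begin{equation}\label{SE}
D_i\kappa(z;\theta)=y_i,\qquad i=1,\dots,d,
\end{equation}
has a solution $z=z(\theta)$ with $(z,\theta)\in\cS$. Then
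\begin{equation}\label{SPAz}
\hat L(\theta;x)=\frac{\exp(n\kappa(z;\theta)-\hat sx)}{\sqrt{\det(2\pi nV)}},\qquad V_{ij}=D_iD_j\kappa(z;\theta),
\end{equation}
where $\hat s=z$ in cases (D) and (L), and $\hat s_i=\log z_i$ in case (C).

In case (C) we have $z_i=0$ exactly when $x_i=0$, and we omit such indices from $\hat sx$ and from $V$. Thus the probability that these counts vanish is computed exactly, and \eqref{SPA} is applied to the conditional distribution of the others. In all cases $V$ is an average of tilted covariance matrices. It is positive definite by (A2), and the solution of \eqref{SE} is unique by strict convexity.

The true likelihood $L$ is the continuous density of $X$ in case (D), and $\P(X=x)$ otherwise. Positive constants $c,C$ may depend on the model and on $\cS$. They never depend on the number of summands, their types, the number of observations or the data.

\subsection{Approximation error in the log-gradient}

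\begin{theorem}[Uniform expansion of the score]\label{T:score}
Assume (A1)--(A2), and let $b_0,b_1,\dots$ be the functions of $\theta$ defined by the recursion \eqref{bj}. There is $n_0$ such that the following hold for all $n\ge n_0$, all types and all admissible $(x,\theta)$.
\begin{enumerate}
\item Each $b_j$ and its derivatives up to order three are bounded by a constant $C_j$, and $\nabla\log\hat L=nb_0+b_1$.
\item We have $L(\theta;x)>0$. For every $m\ge1$, the difference
\[
\nabla\log L(\theta;x)-\sum_{j=0}^m n^{1-j}b_j(\theta)
\]
and its gradient are bounded by $C_mn^{-m}$.
\end{enumerate}
In particular, the gradient and Hessian of $\log L-\log\hat L$ are bounded by $C/n$.
\end{theorem}

\subsection{MLE error}

Now take $k\ge1$ independent observations $x^{(1)},\dots,x^{(k)}$, with $n_1,\dots,n_k$ summands. Let $\ell$ and $\hat\ell$ be the sums of their true and saddlepoint log-likelihoods, and put
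\[
N=\sum_{i=1}^kn_i,\qquad \eps_m=\sum_{i=1}^kn_i^{-m},\qquad\eps=\eps_1.
\]
Given a maximiser $\hat\theta_\MLE$ of $\hat\ell$, let $J=-\nabla^2\hat\ell(\hat\theta_\MLE)$ be the observed information and let $\lambda$ be its least eigenvalue. When $\lambda>0$, define
\[
|h|_J=\sqrt{h^TJh},\qquad \se(a)=\sqrt{aJ^{-1}a^T},\qquad\se_{\max}=\max_{|a|=1}\se(a)=\lambda^{-1/2}.
\]

\begin{theorem}[MLE error bound]\label{T:MLE}
Assume (A1)--(A2), and fix $\rho>0$ and an integer $m\ge1$. There are constants $c_0,C_0,C$ with the following property. Let $U\subset\cR$ be compact and convex, and suppose that $n_i\ge n_0$ and $(x^{(i)},\theta)$ is admissible for all $i$ and all $\theta\in U$. Suppose that $\hat\theta_\MLE$ maximises $\hat\ell$ over $U$, that $U$ contains the ball of radius $\rho$ about it, and that
\begin{equation}\label{info}
\lambda^3\ge C_0N\eps^2.
\end{equation}
\begin{enumerate}
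\item On the closed ball of radius $c_0\sqrt{\lambda/N}$ about $\hat\theta_\MLE$, the function $\ell$ has a unique maximiser $\theta_\MLE$. It is an interior point of the ball, and for every row vector $a$,
\begin{equation}\label{main}
|a\theta_\MLE-a\hat\theta_\MLE|\le C\,\eps\,\se(a)\,\se_{\max}.
\end{equation}
\item Suppose in addition that
\begin{equation}\label{growth}
\hat\ell(\hat\theta_\MLE)-\hat\ell(\theta)\ge\Lambda|\theta-\hat\theta_\MLE|^2\qquad\text{for all }\theta\in U,
\end{equation}
where $\Lambda^3\ge C_0N\eps^2$. Then $\theta_\MLE$ is the unique maximiser of $\ell$ over $U$.
\item Let $S_m$ be the sum, over the observations, of the truncated scores in Theorem~\ref{T:score}(b). Then $S_m$ has a zero $\hat\theta_m$ with $|\hat\theta_m-\hat\theta_\MLE|_J\le c_0\lambda/\sqrt N$, and every such zero satisfies
\[
|a\theta_\MLE-a\hat\theta_m|\le C\,\eps_m\,\se(a)\,\se_{\max}.
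\]
\end{enumerate}
\end{theorem}

When all $n_i$ equal $n$, part (a) is \eqref{headline}. For $k=1$, condition \eqref{info} lets the information tend to zero as fast as $n^{-1/3}$, whereas it is bounded below in both cases of \cite{Goodman}. Neither \eqref{info} nor \eqref{main} can be improved, apart from the constants.

\begin{prop}[Sharpness]\label{P:sharp}
There is a model in case (D), with i.i.d.\ summands, $p=2$ and $U=\{|\theta|\le\frac12\}$, such that the following hold for all $k$ and all large $n=n_1=\dots=n_k$.
\begin{enumerate}
\item Whenever $N^{-1/2}\le\sigma_1\le\sigma_2\le c(N\eps^2)^{-1/6}$, there are data satisfying the hypotheses of Theorem~\ref{T:MLE} for which the coordinates have standard errors $\sigma_1,\sigma_2$ and $\se_{\max}\asymp\sigma_2$, and the error in coordinate $i$ is at least $c\,\eps\sigma_i\sigma_2$.
\item There are admissible data for which $\hat\ell$ has the unique maximiser $0$ and $\lambda^3\asymp N\eps^2$, but $\ell$ has no critical point in $U$.
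\end{enumerate}
\end{prop}

In (b) the true MLE over $U$ is at distance $\frac12$ from $\hat\theta_\MLE$, although $\eps\se_{\max}^2\to0$.

Theorem~\ref{T:MLE} does not require the data to be near a model mean, so it removes the restriction that is the subject of the conjecture following \cite[Theorem~7]{Goodman}. That conjecture is stated informally. The next result is a version whose hypotheses parallel those of \cite[Theorem~6]{Goodman}.

\begin{coro}[Partial identifiability at an arbitrary saddlepoint]\label{C:partial}
Assume (A1)--(A2) in case (D) or (L), with $k=1$ and i.i.d.\ summands having cumulant generating function $K_0$. Write $\theta=(\omega,\nu)$ and let $(s_0,\theta_0)$ be interior to $\cS$. Suppose that for all $\nu$ near $\nu_0$,
\[
K_0'(s_0;\omega_0,\nu)=y_0,\qquad\nabla_\theta K_0(s_0;\omega_0,\nu)=0.
\]
With $A=K_0''$, $B=\nabla_\omega K_0'$ and $Q=\nabla^2_\omega K_0$ evaluated at $(s_0;\omega_0,\nu)$, set
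\[
\Psi_\xi(w,\nu)=\tfrac12w^TQw-\tfrac12(\xi-Bw)^TA^{-1}(\xi-Bw)-\tfrac12\log\det A.
\]
Suppose that $\Psi_{\xi_0}$ has a non-degenerate local maximum at $(w_0,\nu_0)$. Then $\theta_0$ has a neighbourhood on which $\ell$ and $\hat\ell$ have unique maximisers whenever $x=ny_0+\sqrt n\,\xi$, with $n$ large and $\xi$ near $\xi_0$. Uniformly in $\xi$,
\[
|\omega_\MLE-\hat\omega_\MLE|=O(n^{-3/2}),\qquad|\nu_\MLE-\hat\nu_\MLE|=O(n^{-1}).
\]
\end{coro}

In the setting of \cite[Theorem~6]{Goodman} we have $s_0=0$ and $Q=0$, and $\Psi_\xi$ is, up to a constant, the log-likelihood of the partially linearised model used there.

\subsection{The whole sample space}

Suppose now that the summands are i.i.d.\ with a finite support $\cA\subset\Z^d$, and that the probabilities $p_a(\theta)=\P(Y=a)$, $a\in\cA$, are positive and of class $C^4$. Equivalently, $X$ is an integer linear image of a multinomial vector, as in \cite{ZBF}. After a change of coordinates we may assume that the differences of points of $\cA$ generate $\Z^d$.

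Call $x$ \emph{possible} if $L(\theta;x)>0$. For such $x$, let $\Gamma\subset\cA$ consist of the points on the smallest face of $\conv\cA$ containing $x/n$. Only these points can occur as summands. We define $\hat L$ by \eqref{SPA} with $K=n\log\sum_{a\in\Gamma}p_ae^{sa}$, taking the determinant on the span of $\Gamma-\Gamma$. The saddlepoint exists because $x/n$ lies in the relative interior of $\conv\Gamma$. This agrees with \eqref{SPAz} when both apply.

We say that $\cA$ is \emph{smooth} if, for every vertex $v$ of $\conv\cA$, there is a basis of $\Z^d$ in which
\[
\{0,e_1,\dots,e_d\}\subset\cA-v\subset\Z_+^d.
\]
The name comes from the toric variety attached to $\cA$ \cite[Chapter~5]{GKZ}, but we use no algebraic geometry. For example, $\{0,1,4,5\}$ and $\{0,1\}^d$ are smooth, and $\{0,2,3\}$ is not.

\begin{theorem}[Dichotomy for finite supports]\label{T:finite}
Let $U\subset\cR$ be compact and convex. Constants in this theorem may depend on $U$.
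\begin{enumerate}
\item If $\cA$ is smooth, the gradient and Hessian of $\log L-\log\hat L$ are bounded by $C/n$ on $U$, for all $n\ge1$ and all possible $x$. Theorem~\ref{T:MLE}(a)--(b) holds for all possible data, without the conditions on $n_i$ and admissibility.
\item For every $\cA$ there is a constant $C_\cA$, depending only on $\cA$, such that
\[
|\nabla\log L(\theta;x)-\nabla\log\hat L(\theta;x)|\le C_\cA\max_{a\in\cA}|\nabla\log p_a(\theta)|
\]
for all $n\ge1$, all $\theta$ and all possible $x$. If \eqref{growth} holds with $\Lambda>0$, then every maximiser of $\ell$ over $U$ is within $Ck/\Lambda$ of $\hat\theta_\MLE$.
\item If $\cA$ is not smooth, there are a one-parameter model with support $\cA$ and, for all large $n$, a possible observation such that $\log L$ and $\log\hat L$ both have second derivative $-2n+O(1)$ on $[-1,1]$, both have maximisers of size $O(1/n)$, and
\[
\theta_\MLE-\hat\theta_\MLE\ge\frac1{7n}.
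\]
\end{enumerate}
\end{theorem}

Thus for well-identified models, meaning $\Lambda\asymp nk$, the error is $O(n^{-2})$ throughout the sample space if $\cA$ is smooth. For every other $\cA$ the worst-case order is exactly $n^{-1}$.

Finally we state what these deterministic bounds give for sampled data.

\begin{coro}[Joint limit in $n$ and $k$]\label{C:joint}
Assume (A1)--(A2) with i.i.d.\ summands, and let $(z_*,\theta_0)$ be interior to $\cS$, where $z_*$ corresponds to $\hat s=0$. Suppose that $\nabla\E(Y)$ has rank $p$ at $\theta_0$. Draw $k$ independent observations, each with $n$ summands, at the parameter $\theta_0$. There is a fixed ball $U$ about $\theta_0$ such that, with probability at least $1-Cke^{-cn}$, both $\ell$ and $\hat\ell$ have unique maximisers over $U$ and
\[
|\theta_\MLE-\hat\theta_\MLE|\le Cn^{-2}.
\]
If the support is finite and smooth, the probability is at least $1-Ce^{-cn}$ for every $k$.
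\end{coro}

\subsection{Discussion}

By \eqref{main}, the approximation error is negligible compared to the standard error when $\eps\se_{\max}\to0$. If $\lambda\asymp nk$ this means $k=o(n^3)$, and if $\lambda\asymp k$ it means $k=o(n^2)$. Proposition~\ref{P:sharp}(a) shows that both thresholds are attained. Particular models can do better through cancellation, as in \cite[Theorem~6(b)]{Goodman}.

Theorem~\ref{T:MLE} uses independence of the observations only to write the likelihood as a product. It therefore applies also to products of transition probabilities, such as the branching process of \cite{DHK}, where the $n_i$ differ, and the autoregressive model of \cite{PDF}, where the summands have several types. Goodman suggested on heuristic grounds, in discussing \cite{DHK}, that $\sum n_i$ and $\sum1/n_i$ would be the relevant scales.

Several ideas in the proofs come from elsewhere. That the error in the score controls the error in the MLE is the theme of \cite{Ogden,Goodman}, and we start from the tilted inversion integral used in \cite{Goodman}. Expanding an integral by repeated integration by parts is familiar from Schwinger--Dyson equations. Bounding an odd derivative by non-negativity is the idea of Glaeser's inequality \cite{Glaeser}. Asymptotics of $L$ in the interior of $\conv\cA$ appear in \cite{TZ}, and a related cancellation of boundary effects, for ratios of norming constants on smooth toric varieties, appears in \cite{SZ}. The conditional distributions in Lemma~\ref{L:mean} are the $A$-hypergeometric distributions of \cite{TKT}. Our proof of that lemma uses Graver's sign-compatible decompositions \cite{Graver}, and its first step is a proximity argument of the kind in \cite{HS}.

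\section{Structure of the score}\label{s:structure}

Throughout this section, fix an admissible pair $(x,\theta_0)$ with saddlepoint $z^0$. The contour $\zeta(\phi)$ passes through $z^0$ and does not move with $\theta$.

\subsection{Tilting}

Define
\[
W(\phi;\theta)=e^{-\ii\phi x}\prod_{j=1}^n\frac{G_{\tau_j}(\zeta(\phi);\theta)}{G_{\tau_j}(z^0;\theta_0)},\qquad I(\theta)=\int_\Phi W(\phi;\theta)\,\frac{d\phi}{(2\pi)^d}.
\]
For large $n$ and $\theta$ near $\theta_0$, (A1)--(A2) allow two differentiations under the integral. By Fourier inversion, $L(\theta;x)$ equals $I(\theta)$ times a positive factor that does not depend on $\theta$. This includes zero counts in case (C), since setting $\zeta_i=0$ extracts the event $X_i=0$.

For $(z,\theta)\in\cS$ and $\phi\in\Phi$ we have
\begin{equation}\label{decay}
\frac{|G_\tau(\zeta(\phi);\theta)|}{G_\tau(z;\theta)}\le
\begin{cases}
(1+\delta|\phi|^2)^{-\delta}&\text{in case (D)},\\
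\exp(-c|\phi|^2)&\text{in case (L)},\\
\exp(-c\sum_iz_i\phi_i^2)&\text{in case (C)}.
\end{cases}
\end{equation}
In case (L) this follows from Taylor's theorem near $\phi=0$ and compactness elsewhere. In case (C), with $p_a=\P(Y=a)$, it follows from
\[
G_\tau(z)^2-|G_\tau(\zeta(\phi))|^2=\sum_{a,b}p_ap_bz^{a+b}\bigl(1-\cos(\phi(a-b))\bigr)\ge2p_0\sum_ip_{e_i}z_i(1-\cos\phi_i).
\]
Here $p_0$ and $p_{e_i}$ are continuous in $(\tau,\theta)$ by Cauchy's formula, and hence bounded below.

When a count is small, $W$ does not concentrate near $\phi=0$, so Laplace's method does not apply. It does concentrate where $\zeta(\phi)$ is near $z^0$, because $|\zeta(\phi)-z^0|^2\le C\sum_iz^0_i\phi_i^2$ in case (C). For this reason we expand in $\zeta$. The only information we need about $I$ itself is a crude lower bound, proved in Appendix~\ref{a:lower}.

\begin{lemma}\label{L:lower}
There are $c>0$ and $n_0$ such that $I(\theta_0)\ge cn^{-d/2}$ for all $n\ge n_0$, all types and all admissible $(x,\theta_0)$.
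\end{lemma}

\subsection{A recursion for the coefficients}\label{ss:recursion}

Let $H(\zeta;\theta)$ be the matrix with entries $\partial(D_i\kappa)/\partial\zeta_j$. We claim that $H(z^0;\theta_0)$ has a uniformly bounded inverse.

In cases (D) and (L) it equals $V$. In case (C), if $z^0_i=0$ then its $i$th row is the $i$th unit row times $\partial\kappa/\partial\zeta_i>0$, and its block on the remaining indices is $V\diag(1/z^0_i)$. So it is invertible in every case. The same argument applies to $\int\log G_\tau\,d\pi(\tau)$ for any probability measure $\pi$ on $\cT$. These measures form a weakly compact set and $\cS$ is compact, which proves the claim.

We can therefore fix a constant $r\in(0,1)$ such that, for $|\zeta-z^0|<r$ and $|\theta-\theta_0|<r$:
\begin{itemize}
\item each $G_\tau$ has real part at least $c$, so that $\kappa$ is holomorphic in $\zeta$, with bounded $\theta$-derivatives up to order four;
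\item $\|H(\zeta;\theta)-H(z^0;\theta_0)\|\le\frac12\|H(z^0;\theta_0)^{-1}\|^{-1}$.
\end{itemize}
By the Implicit Function Theorem, the solution $z=z(\theta)$ of \eqref{SE} is $C^4$ near $\theta_0$, with uniformly bounded derivatives at $\theta_0$. In case (C), each $z_i(\theta)$ has the sign of $x_i$.

Call $F(\zeta;\theta)$ \emph{regular} if it is holomorphic on $|\zeta-z^0|<r$ and $C^3$ in $\theta$ near $\theta_0$, and its $\theta$-derivatives of orders $0$ to $3$ at $\theta_0$ are bounded by constants on each smaller concentric ball. For such $F$, with $\partial_\zeta F$ the row of its partial derivatives, define
\[
(F_1,\dots,F_d)=\left(\int_0^1\partial_\zeta F(z+t(\zeta-z))\,dt\right)\left(\int_0^1H(z+t(\zeta-z))\,dt\right)^{-1}.
\]
The inverse exists and is bounded, by the choice of $r$. The fundamental theorem of calculus and \eqref{SE} give
\begin{equation}\label{division}
F(\zeta)=F(z)+\sum_iF_i(\zeta)\bigl(D_i\kappa(\zeta)-y_i\bigr).
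\end{equation}
Now set
\begin{equation}\label{bj}
\cD F=-\sum_iD_iF_i,\qquad b_j(\theta)=(\cD^j\nabla\kappa)(z(\theta);\theta),
\end{equation}
where $\cD$ acts on each entry of $\nabla\kappa$. By Cauchy's estimates, $F_i$ and $\cD F$ are regular whenever $F$ is. The value $b_j(\theta)$ is determined by $z(\theta)$ and finitely many derivatives of $\kappa$ there, so it does not depend on the base point $\theta_0$.

\section{Proofs of Theorems~\ref{T:score}, \ref{T:MLE} and~\ref{T:finite}}\label{s:proofs}

\subsection{Proof of Theorem~\ref{T:score}}

\begin{proof}[Proof of part (a)]
The entries of $\nabla\kappa$ are regular, which gives the bounds on $b_j$. To identify the first two terms, let a dot denote differentiation in one coordinate of $\theta$, and let $F$ be the corresponding entry of $\nabla\kappa$. In case (C), restrict \eqref{division} to the subspace where $\zeta_i=0$ whenever $x_i=0$. Such indices contribute nothing to \eqref{division} or to $\cD F(z)$, so we drop them. In all cases we can then use coordinates $s$ in which $D_i=\partial/\partial s_i$.

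By \eqref{SE}, the total derivative of $n\kappa(z;\theta)-\hat sx$ is $nF(z)$. Differentiating \eqref{division} once and twice at $z$ gives
\[
D_jF=\sum_iF_iV_{ij},\qquad D_jD_lF=\sum_i\bigl(V_{il}D_jF_i+V_{ij}D_lF_i+F_iD_iV_{jl}\bigr).
\]
Comparing the first identity with the derivative of \eqref{SE} shows that $\dot{\hat s}_i=-F_i(z)$. The second identity then shows that the total derivative of $\log\det V$ is
\[
\sum_{j,l}(V^{-1})_{jl}\Bigl(D_jD_lF-\sum_iF_iD_iV_{jl}\Bigr)=2\sum_iD_iF_i=-2\,\cD F(z).
\]
Hence $\nabla\log\hat L=nb_0+b_1$.
\end{proof}

\begin{proof}[Proof of part (b)]
Write $O_1(t)$ for a function of $\theta$ whose value and gradient at $\theta_0$ are bounded by $Ct$. Fix a smooth $\chi_0\colon\C^d\to[0,1]$ that equals $1$ on the ball of radius $r/4$ and vanishes outside the ball of radius $r/2$. Put $\chi(\phi)=\chi_0(\zeta(\phi)-z^0)$. Then $\chi$ has bounded gradient. It has compact support inside $(-\pi,\pi)^d$ in cases (D) and (L), and it is periodic in case (C). For regular $F$ let
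\[
[F]=\int_\Phi\chi(\phi)F(\zeta(\phi);\theta)W(\phi;\theta)\,\frac{d\phi}{(2\pi)^d}.
\]
We have $|W(\phi;\theta_0)|\le1$, and $\nabla W=nW\nabla\kappa$ on the support of $\chi$. Hence $[F]=O_1(n)$.

Consider the region $|\zeta(\phi)-z^0|\ge r/4$. Each $\theta$-derivative of $W$ of order at most two is a sum of at most $n^2$ products, each with at least $n-2$ undifferentiated factors. At $\theta_0$ these factors have modulus at most $e^{-c}$, by \eqref{decay}. In case (D), a fixed number of them suffices to make the product integrable. So these derivatives have absolute integrals $O(e^{-cn})$ over the region. In particular,
\begin{equation}\label{localise}
I=[1]+O_1(e^{-cn}),\qquad\nabla I=n[\nabla\kappa]+O_1(e^{-cn}).
\end{equation}

Along the contour, $\partial/\partial\phi_i$ acts on holomorphic functions as $\ii D_i$. Therefore
\[
\frac{\partial W}{\partial\phi_i}=\ii n\,(D_i\kappa-y_i)\,W
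\]
on the support of $\chi$. Substitute \eqref{division} into $[F]$ and integrate by parts. There are no boundary terms, and the terms containing a derivative of $\chi$ are supported in the region just considered. We obtain
\[
[F]=F(z)\,[1]+n^{-1}[\cD F]+O_1(e^{-cn}).
\]
Apply this $q$ times, starting from $F=\nabla\kappa$, and use \eqref{localise}:
\[
\nabla I=I\sum_{j=0}^{q-1}n^{1-j}b_j+O_1(n^{2-q}).
\]
Since $I=O_1(n)$, Lemma~\ref{L:lower} gives $1/I=O_1(n^{d+1})$. Hence
\[
\nabla\log L=\sum_{j=0}^{q-1}n^{1-j}b_j+O_1(n^{d+3-q}).
\]
Take $q=m+d+3$. The terms with $j>m$ are $O_1(n^{-m})$ by part (a).
\end{proof}

\subsection{Proof of Theorem~\ref{T:MLE}}

The third derivatives of $\hat\ell$ can be of order $N$, which is too large for a direct perturbation argument when $\lambda$ is small. The key point is that they must be much smaller in the flat directions, because $\hat\theta_\MLE$ is a maximiser over a ball of fixed radius.

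\begin{proof}
Translate so that $\hat\theta_\MLE=0$, and put $u(h)=\hat\ell(0)-\hat\ell(h)$. Summing Theorem~\ref{T:score} over the observations gives, on $U$,
\begin{equation}\label{inputs}
\|\nabla^2u\|+\|\nabla^4u\|\le CN,\qquad|\nabla(\ell-\hat\ell)|+\|\nabla^2(\ell-\hat\ell)\|\le C\eps.
\end{equation}
We will use repeatedly that $|h|\le|h|_J/\sqrt\lambda$. Also $\lambda\le CN$, so \eqref{info} implies
\begin{equation}\label{small}
\frac{\eps}{\sqrt\lambda}\le C_0^{-1/2}\frac{\lambda}{\sqrt N},\qquad\frac\eps\lambda\le CC_0^{-1/2}.
\end{equation}
We choose $c_0$ small and then $C_0$ large. The constants $C$ below depend on neither.

Let $u_3$ be the cubic term in the Taylor series of $u$ at $0$. For $|h|\le\rho$,
\begin{equation}\label{taylor}
u(h)\ge0,\qquad\bigl|u(h)-\tfrac12|h|_J^2-u_3(h)\bigr|\le CN|h|^4.
\end{equation}
Given a unit vector $e$, let $t=c|e|_J/\sqrt N$, with $c$ small enough that $t\le\rho$. Applying \eqref{taylor} at $h=\pm te$ gives
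\[
|u_3(e)|\le\frac{|e|_J^2}{2t}+CNt\le C\sqrt N\,|e|_J.
\]
By homogeneity, for all $h$,
\begin{equation}\label{cubic}
|u_3(h)|\le C\sqrt N\,|h|_J|h|^2\le C\frac{\sqrt N}{\lambda}|h|_J^3.
\end{equation}
Let $\cB=\{|h|\le c_0\sqrt{\lambda/N}\}$ and $\cE=\{|h|_J\le c_0\lambda/\sqrt N\}$. Then $\cE\subset\cB\subset\{|h|\le\rho\}$. On $\cB$ we have $\sqrt N|h|^2\le c_0|h|_J$, so \eqref{taylor} and \eqref{cubic} give $u(h)\ge\frac14|h|_J^2$.

Let $h$ maximise $\ell$ over $\cB$. Since $\ell(h)\ge\ell(0)$, we have $u(h)\le C\eps|h|$ by \eqref{inputs}. Thus $\frac14|h|_J^2\le C\eps|h|_J/\sqrt\lambda$, that is,
\begin{equation}\label{Jbound}
|h|_J\le C\eps/\sqrt\lambda.
\end{equation}
Since $|ah|\le\se(a)|h|_J$, this proves \eqref{main}. By \eqref{small}, $h$ lies in the interior of $\cE$.

For uniqueness, measure multilinear forms in the operator norm $\|\cdot\|_J$ induced by $|\cdot|_J$. Polarisation of \eqref{cubic} gives $\|\nabla^3u(0)\|_J\le C\sqrt N/\lambda$, and \eqref{inputs} gives $\|\nabla^4u\|_J\le CN/\lambda^2$. So on $\cE$,
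\begin{equation}\label{hessian}
\|\nabla^2u-J\|_J\le C(c_0+c_0^2)\le\tfrac14,\qquad\|\nabla^2(\ell-\hat\ell)\|_J\le C\eps/\lambda\le\tfrac14.
\end{equation}
Hence $-\nabla^2\ell\ge\frac12J$ on the convex set $\cE$, and the maximiser is unique. This proves (a).

For (b), note that $\Lambda\le\lambda$. A maximiser $h$ of $\ell$ over $U$ satisfies $\Lambda|h|^2\le u(h)\le C\eps|h|$. Hence $|h|\le C\eps/\Lambda\le CC_0^{-1/2}\sqrt{\Lambda/N}$. So $h\in\cB$, and $h=\theta_\MLE$.

For (c), Theorem~\ref{T:score}(a) gives $|S_m-\nabla\hat\ell|\le C\eps$. By \eqref{hessian} and \eqref{small}, on the boundary of $\cE$,
\[
S_m(h)h\le-\tfrac34|h|_J^2+C\eps|h|_J/\sqrt\lambda<0.
\]
By Brouwer's theorem, $S_m$ has a zero in $\cE$. Let $\hat\theta_m$ be any such zero, and put $\Delta=\hat\theta_m-\theta_\MLE$. Theorem~\ref{T:score}(b) gives $|\nabla\ell(\hat\theta_m)|\le C\eps_m$, so strong concavity yields
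\[
\tfrac12|\Delta|_J^2\le-\nabla\ell(\hat\theta_m)\Delta\le C\eps_m|\Delta|_J/\sqrt\lambda.
\]
We conclude as after \eqref{Jbound}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:finite}}

\begin{proof}[Proof of part (a)]
Given a possible $x$ and $\theta\in U$, choose a vertex $v$ of $\conv\Gamma$ that maximises $\hat sv$. It is also a vertex of $\conv\cA$. Translate $v$ to $0$ and use the basis given by smoothness. This changes $L$ and $\hat L$ at most by factors independent of $\theta$.

A linear function that is non-negative on $\cA$ now has non-negative coefficients. So the face $\Gamma$, which contains $0$, has the form $\{a\in\cA:a_i=0\text{ for }i\in S\}$, and $x_i=0$ exactly for $i\in S$. For $i\notin S$ we have $e_i\in\Gamma$, so $\hat s_i\le0$ by the choice of $v$. Thus $(x,\theta)$ is admissible in case (C) with $\cS=[0,1]^d\times U$.

There are finitely many vertices, so Theorem~\ref{T:score} gives uniform bounds for $n\ge n_0$. For $n<n_0$ there are finitely many possible $x$, and for each of them $\log L$ and $\log\hat L$ are $C^4$ near $U$. Hence \eqref{inputs} holds for all possible data. This is all that the proof of Theorem~\ref{T:MLE}(a)--(b) uses.
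\end{proof}

The other two parts rest on an exact formula for the error in the score. Let $Z_a$ be the number of summands equal to $a\in\Gamma$, conditional on $X=x$. Let
\[
\mu_a=\frac{np_ae^{\hat sa}}{\sum_{b\in\Gamma}p_be^{\hat sb}}
\]
be the corresponding tilted mean. Form the matrix with columns $(1,a)$, $a\in\Gamma$, and let $M$ consist of a maximal independent set of its rows, including the first. Then $MZ=M\mu$. Because $\log(\mu_a/p_a)$ is affine in $a$,
\begin{equation}\label{fibre}
\P(Z=u)\ \propto\ w(u)=\prod_a\frac{\mu_a^{u_a}}{u_a!}\qquad\text{on }\cF=\{u\in\Z_+^\Gamma:Mu=M\mu\}.
\end{equation}
Taking a Schur complement shows that $\det K''$ equals $\det(M\diag(\mu)M^T)$, up to a factor independent of $\theta$. By the Cauchy--Binet formula, this determinant is the sum of $\det(M_\sigma)^2\prod_{a\in\sigma}\mu_a$ over the column bases $\sigma$ of $M$. Let $\pi_\sigma$ be these terms divided by their sum, and put $h_a=\sum_{\sigma\ni a}\pi_\sigma$. Then $0\le h_a\le1$, and $\sum_ah_a$ is the rank of $M$.

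Let a prime denote differentiation along a direction in $\theta$, and put $v_a=(\log p_a)'$ and $r_a=(\log\mu_a)'$. Direct differentiation gives
\[
(\log L)'=\sum_av_a\E Z_a,\qquad(\log\hat L)'=\sum_av_a\mu_a-\frac12\sum_ah_ar_a,
\]
and therefore
\begin{equation}\label{exact}
(\log L-\log\hat L)'=\sum_av_a(\E Z_a-\mu_a)+\frac12\sum_ah_ar_a.
\end{equation}

The difference $v_a-r_a$ is affine in $a$, and $\sum_a\mu_ar_a(1,a)=0$ because $M\mu$ is fixed. So $r$ is the residual in the least squares fit of $v$ by an affine function, with weights $\mu_a$. In particular, adding an affine function to $v$ does not change the right side of \eqref{exact}.

Jacobi's formula for least squares (see \cite{BT}), which follows from Cramer's rule and the Cauchy--Binet formula, states that
\begin{equation}\label{jacobi}
r=\sum_\sigma\pi_\sigma r^\sigma,
\end{equation}
where $r^\sigma$ is $v$ minus the affine function that agrees with $v$ on $\sigma$. Hence $|r|\le C_\cA|v|$, whatever the weights. The remaining term in \eqref{exact} is controlled by the following lemma, proved in Appendix~\ref{a:mean}.

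\begin{lemma}\label{L:mean}
Let $M$ be an integer matrix with columns indexed by $\Gamma$ and with a row of ones. There is a constant $C_M$ such that, for every $\mu\in(0,\infty)^\Gamma$ for which $\cF$ is non-empty, the distribution \eqref{fibre} satisfies $|\E Z-\mu|\le C_M$.
\end{lemma}

\begin{proof}[Proof of part (b)]
There are finitely many faces, so the gradient bound follows from \eqref{exact}, \eqref{jacobi} and Lemma~\ref{L:mean}. If $\theta$ maximises $\ell$ over $U$, it follows that
\[
\Lambda|\theta-\hat\theta_\MLE|^2\le\hat\ell(\hat\theta_\MLE)-\hat\ell(\theta)\le Ck|\theta-\hat\theta_\MLE|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (c)]
Translate so that smoothness fails at the vertex $0$. The polyhedron $\{s:sa\ge1\text{ for all }a\in\cA\setminus\{0\}\}$ is non-empty and contains no line. Let $s$ be one of its vertices. Then $sa=1$ on some linearly independent set $\sigma\subset\cA$ of size $d$. We choose a subset $\sigma'\subset\sigma$ and an observation $x$, not depending on $n$, as follows.

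\emph{Case 1: $\sigma$ does not generate $\Z^d$.} Choose $b\in\cA$ outside the lattice generated by $\sigma$. Let $\sigma'=\sigma$ and $x=b+q\sum_{a\in\sigma}a$, where the positive integer $q$ is so large that $x$ has positive coordinates in the basis $\sigma$.

\emph{Case 2: $\sigma$ generates $\Z^d$.} Use coordinates in which $\sigma=\{e_1,\dots,e_d\}$. Since smoothness fails, some point of $\cA$ has a negative coordinate, say the first. Let $\sigma'=\{e_2,\dots,e_d\}$ and $x=e_2+\dots+e_d$.

In both cases $x=\sum_{a\in\sigma'}c_aa$ with $c_a>0$, and $x$ is interior to the cone generated by $\cA$. In Case~2 this is because a supporting linear function at $x$ would be a multiple of the first coordinate, which takes both signs on $\cA$. So for large $n$, $x$ is possible and $\Gamma=\cA$.

Let $B=\cA\setminus(\sigma'\cup\{0\})$, let $v$ be the indicator of $B$, and put $c_a=0$ on $B$. For a small $\eta>0$, define the model by
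\[
p_0(\theta)=\tfrac12e^{-\theta^2},\qquad p_a(\theta)=p_0(\theta)\,(\eta e^\theta)^{v_a}\,e^{t(\theta)sa}.
\]
Here $t(\theta)$ is chosen to make the probabilities sum to $1$. It exists and is smooth because $sa\ge1$ for $a\ne0$. Since $(\log p_a)'-v_a$ is affine in $a$, \eqref{exact} holds with this $v$. The limits below are as $\eta\to0$ and $n\to\infty$ in any manner, uniformly for $|\theta|\le1$.

We first find the limit of $\mu$. We have $\sum_{a\ne0}\mu_a\le sx=\sum_{a\ne0}c_a$, so $\mu_0\ge1$ for large $n$. The function $a\mapsto\log(\mu_a/\mu_0)-v_a\log(\eta e^\theta)$ is linear, and $\sum_{a\ne0}(\mu_a-c_a)a=0$. Hence
\[
0=\sum_{a\ne0}(\mu_a-c_a)\log\mu_a+\log\mu_0\sum_{a\ne0}(c_a-\mu_a)+\log\frac1{\eta e^\theta}\sum_{a\in B}\mu_a.
\]
The first term is bounded below and the second is non-negative. So $\sum_{a\in B}\mu_a\to0$. By linear independence, $\mu_a\to c_a>0$ for $a\in\sigma'$.

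Next we show that the fitted affine function $\alpha=v-r$ tends to $0$. Since $\sum_a\mu_ar_a^2\le\sum_a\mu_av_a^2\to0$, it tends to $0$ on $\sigma'\cup\{0\}$. This suffices in Case~1. In Case~2, it lets us write $\alpha(a)=\tilde\alpha(a)+\beta a_1$ with $\tilde\alpha\to0$. Every $a$ with $a_1\ne0$ lies in $B$, so the normal equations give
\[
\sum_a\mu_aa_1\alpha(a)=\sum_a\mu_aa_1v_a=x_1=0.
\]
Thus $|\beta|\sum_a\mu_aa_1^2\le\max|\tilde\alpha|\sum_a\mu_a|a_1|$. As the $a_1$ are integers, $|\beta|\le\max|\tilde\alpha|\to0$.

Now \eqref{exact} becomes
\[
(\log L-\log\hat L)'=\sum_{a\in B}\E Z_a+\frac12\sum_{a\in B}h_a+o(1).
\]
In Case~1 the first sum is at least $1$, since $x$ is not in the lattice generated by $\sigma$. In Case~2 the second sum is at least $1$, since the $h_a$ sum to $d+1$ and only $d$ points lie outside $B$. We can therefore fix $\eta$ so that the left side is at least $\frac13$ for all large $n$ and all $|\theta|\le1$.

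Finally, with $g_a=(\log(p_a/p_0))'$,
\[
(\log L)'=-2n\theta+\sum_{a\ne0}g_a\E Z_a,\qquad(\log\hat L)'=-2n\theta+\sum_{a\ne0}g_a\mu_a-\frac12\sum_ah_ar_a.
\]
These sums and their derivatives are bounded uniformly in $n$. For the first, $\sum_{a\ne0}Z_a\le sx$, and $(\E Z_a)'$ is the covariance of $Z_a$ with $\sum_{b\ne0}g_bZ_b$. For the others, $\mu_a'=\mu_ar_a$ with $r$ bounded, so each $\pi_\sigma$ has a bounded derivative, and \eqref{jacobi} applies. Both log-likelihoods therefore have second derivative $-2n+O(1)$ and a maximiser of size $O(1/n)$. Since $(\log L)'(\hat\theta_\MLE)\ge\frac13$, we get $\theta_\MLE-\hat\theta_\MLE\ge1/(6n+O(1))$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

The error in the saddlepoint MLE is governed by $\sum_i1/n_i$ and the observed information. The known rates are instances of the single inequality \eqref{main}, which holds down to the optimal threshold \eqref{info}. For count data, accuracy of the MLE does not require accuracy of the likelihood. For finite supports, what it requires at the boundary is exactly smoothness of the support.

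Some restrictions remain. The dimensions $d$ and $p$ are fixed, and the numbers of summands are known. For infinite supports the saddlepoints must stay in a compact set, which is why Corollary~\ref{C:joint} then reaches only exponentially large $k$. Removing this restriction needs assumptions on the tails, since for extreme observations the saddlepoint may not exist. It would also be useful to know how the constants depend on $d$, as \cite{Katsevich} determines for the density.

\appendix

\section{Proof of Lemma~\ref{L:lower}}\label{a:lower}

If the lemma fails, there is a sequence of instances with $n\to\infty$ and $n^{d/2}I(\theta_0)\to0$. Pass to a subsequence along which $z^0$, $\theta_0$ and the empirical distribution of the types converge. Then the derivatives of $\kappa$ at $z^0$ converge too.

In cases (D) and (L), put $\phi=\psi/\sqrt n$. By \eqref{SE} and Taylor's theorem, $W$ converges pointwise to $\exp(-\frac12\psi V_\infty\psi^T)$, where $V_\infty=\lim V$. By \eqref{decay}, it is dominated by $e^{-c|\psi|^2}$ in case (L). In case (D) it is dominated by $(1+\delta|\psi|^2/n)^{-\delta n}$, which decreases in $n$ and is integrable for large $n$. So $n^{d/2}I(\theta_0)$ has a positive limit, a contradiction.

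In case (C), \eqref{SE} reads $x_i=nz^0_i\,\partial\kappa/\partial\zeta_i$, so $x_i\asymp nz^0_i$. By \eqref{decay},
\[
|W|\le\exp\Bigl(-c\sum_ix_i\phi_i^2\Bigr).
\]
Pass to a further subsequence along which $x_i$ is constant for $i$ in some set $S$, and $x_i\to\infty$ for $i\notin S$. Put $\phi_i=\psi_i/\sqrt{x_i}$ for $i\notin S$, and hold $\psi$ and $(\phi_i)_{i\in S}$ fixed.

Let $\Delta=\zeta(\phi)-z^0$. Then $\sqrt n\,\Delta_i\to0$ for $i\in S$. For $i\notin S$ we have $\sqrt n\,\Delta_i\to\ii t_i\psi_i$, where $t_i=\lim(z^0_i/(\partial\kappa/\partial\zeta_i))^{1/2}$ is real. Taylor's theorem in $\zeta$ gives
\[
\log W=\sum_ix_i(e^{\ii\phi_i}-1-\ii\phi_i)+\frac n2\sum_{i,j}\frac{\partial^2\kappa}{\partial\zeta_i\partial\zeta_j}\Delta_i\Delta_j+O(n|\Delta|^3).
\]
This converges to $\sum_{i\in S}x_i(e^{\ii\phi_i}-1-\ii\phi_i)-Q(\psi)$ for a real quadratic form $Q$. By dominated convergence and the inversion formula for the Poisson distribution,
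\[
I(\theta_0)\prod_{i\notin S}\sqrt{x_i}\ \longrightarrow\ \prod_{i\in S}\frac{e^{-x_i}x_i^{x_i}}{x_i!}\int e^{-Q(\psi)}\frac{d\psi}{(2\pi)^{d-|S|}}>0.
\]
Since $x_i\le Cn$, this is again a contradiction.\qed

\section{Proof of Lemma~\ref{L:mean}}\label{a:mean}

Constants here depend only on $M$. Let $\mathcal L$ be the lattice of integer vectors in $\ker M$. By Gordan's lemma, the points of $\mathcal L$ in each closed orthant form a finitely generated semigroup. Let $\cG$ be a finite set of non-zero vectors containing generators for each of these semigroups. Every $v\in\ker M$ then has a decomposition
\begin{equation}\label{conformal}
v=\sum_{g\in\cG}\alpha_gg,\qquad\alpha_g\ge0,
\end{equation}
in which $v$ and all $g$ with $\alpha_g>0$ lie in one closed orthant. If $v\in\mathcal L$, the $\alpha_g$ can be taken to be integers.

\emph{Step 1: the mode is close to $\mu$.} Let $u^*$ maximise $w$ on $\cF$, and decompose $\mu-u^*$ as in \eqref{conformal}. Suppose that some $\alpha_g>1$. Whenever $g_a\ne0$, the integer $u^*_a+g_a$ lies strictly between $u^*_a$ and $\mu_a$. The sequence $\mu_a^j/j!$ increases strictly for $j<\mu_a$ and decreases strictly for $j>\mu_a$. So $u^*+g\in\cF$ and $w(u^*+g)>w(u^*)$, which is impossible. Hence $|u^*-\mu|\le C$.

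\emph{Step 2: moments.} Put $t_a=\sqrt{1+u^*_a}$ and $\|v\|=\max_a|v_a|/t_a$. For $u^*+v\in\cF$, write
\[
f(v)=\log\frac{w(u^*)}{w(u^*+v)}=\sum_af_a(v_a)\ge0,\qquad f_a(j)=\log\frac{(u^*_a+j)!}{u^*_a!\,\mu_a^j}.
\]
We have $f_a(0)=0$, and for $j>-u^*_a$,
\begin{equation}\label{second}
\frac1{u^*_a+j+1}\le f_a(j+1)-2f_a(j)+f_a(j-1)\le\frac1{u^*_a+j}.
\end{equation}
Decompose $v$ as in \eqref{conformal}, with integer coefficients. Then $u^*+jg\in\cF$ for integers $0\le j\le\alpha_g$. A convex function vanishing at $0$ is superadditive on arguments of one sign, so $f(v)\ge\sum_gf(\alpha_gg)$, and each term is non-negative.

Given $a$ with $v_a\ne0$, some $g$ has $g_a\ne0$ and $c|v_a|\le\alpha_g\le|v_a|$. The sequence $f(jg)$, $0\le j\le\alpha_g$, starts at $0$ and is non-negative. By \eqref{second}, its second differences are at least $1/(t_a^2+|v_a|)$. Hence
\[
f(v)\ge\frac{\alpha_g(\alpha_g-1)}{2(t_a^2+|v_a|)}\ge c\frac{|v_a|}{t_a}-C.
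\]
Maximising over $a$ gives $f(v)\ge c\|v\|-C$.

In the other direction, let $v\in\mathcal L$ with $\|v\|\le\frac12$. If $v_a\ne0$ then $u^*_a\ge3$ and $|v_a|\le u^*_a/2$. So $u^*\pm v\in\cF$, and by \eqref{second},
\[
f(v)\le f(v)+f(-v)\le\sum_{a:\,v_a\ne0}\frac{2v_a^2}{u^*_a}\le C.
\]
If $\nu\ge1$ is the number of such $v$, it follows that $\sum_{u\in\cF}w(u)\ge c\nu\,w(u^*)$.

For an integer $R\ge1$, the box $\|v\|\le R$ is a union of $(4R)^{|\Gamma|}$ boxes of $\|\cdot\|$-diameter $\frac12$. Taking differences shows that each contains at most $\nu$ points of $\mathcal L$. Therefore
\[
\P(R-1\le\|Z-u^*\|\le R)\le CR^{|\Gamma|}e^{-cR}.
\]
Together with Step~1, this gives
\begin{equation}\label{moments}
\E|Z_a-\mu_a|^q\le C_q(1+\mu_a)^{q/2}\qquad\text{for all }q\ge1.
\end{equation}

\emph{Step 3: the mean.} Decompose $v=\E Z-\mu$ as in \eqref{conformal}. It suffices to bound each $\alpha_g>0$. Let $\mu_*$ be the least $\mu_a$ with $g_a\ne0$. If $\mu_*<1$, then $\alpha_g\le|v_a|\le C$ for the minimising $a$, by \eqref{moments}.

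Suppose that $\mu_*\ge1$, and let $g^+,g^-$ be the positive and negative parts of $g$. Then
\[
\E\prod_a\prod_{j=0}^{g^+_a-1}\frac{Z_a-j}{\mu_a}=\E\prod_a\prod_{j=0}^{g^-_a-1}\frac{Z_a-j}{\mu_a}.
\]
Indeed, both sides equal the sum of $w(u)$ over $u\in\Z_+^\Gamma$ with $Mu=M\mu-Mg^\pm$, divided by $\sum_{u\in\cF}w(u)$.

Write each factor as $1+(Z_a-\mu_a-j)/\mu_a$ and expand. By \eqref{moments} and H\"older's inequality, a product of two or more of the non-constant terms has expectation $O(1/\mu_*)$. The terms $j/\mu_a$ are also $O(1/\mu_*)$. So
\[
\sum_a\frac{g_av_a}{\mu_a}\le\frac C{\mu_*}.
\]
By the sign condition in \eqref{conformal}, $g_av_a\ge\alpha_gg_a^2$ for every $a$. The left side is therefore at least $\alpha_g/\mu_*$, and $\alpha_g\le C$.\qed

\section{Proofs of Corollaries~\ref{C:partial} and~\ref{C:joint}}

For i.i.d.\ summands and $y$ near an interior point, let $f(\theta,y)=K_0(\hat s;\theta)-\hat sy$. This function is $C^4$, and up to a constant,
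\[
\log\hat L=nf-\tfrac12\log\det K_0''(\hat s;\theta),\qquad\text{with }\ \nabla_\theta f=\nabla_\theta K_0(\hat s;\theta),\quad\nabla_yf=-\hat s.
\]

\begin{proof}[Proof of Corollary~\ref{C:partial}]
At the points $(\omega_0,\nu,y_0)$ we have $\hat s=s_0$ and $\nabla_\theta f=0$. So $f$ and its first derivatives there do not depend on $\nu$. Implicit differentiation gives, at these points,
\[
\nabla_y^2f=-A^{-1},\qquad\nabla_y^T\nabla_\omega f=A^{-1}B,\qquad\nabla_\omega^2f=Q-B^TA^{-1}B.
\]
Apply Taylor's formula in $(\omega,y)$, with second-order integral remainder. It shows that $\hat\ell(\omega_0+w/\sqrt n,\nu)$, minus a constant depending on $n$ and $\xi$, converges to $\Psi_{\xi_0}(w,\nu)$ in $C^2$ near $(w_0,\nu_0)$, as $n\to\infty$ and $\xi\to\xi_0$.

Choose closed balls $U_w,U_\nu$ about $w_0,\nu_0$ on whose product $\Psi_{\xi_0}$ has negative definite Hessian. Shrink $U_\nu$ so that, for each $\nu\in U_\nu$, the function $\Psi_{\xi_0}(\cdot,\nu)$ is larger at $w_0$ than anywhere on $\partial U_w$. For large $n$ and $\xi$ near $\xi_0$, the rescaled $\hat\ell$ inherits both properties, and its maximiser on $U_w\times U_\nu$ is close to $(w_0,\nu_0)$. Let $\hat\theta_\MLE$ be the corresponding parameter. Then $J\ge c\diag(nI,I)$. Moreover, for each $\nu\in U_\nu$, the function $\hat\ell(\cdot,\nu)$ has a critical point $\omega(\nu)\in\omega_0+U_w/\sqrt n$.

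At $(\theta_0,y_0)$ the matrix $\nabla_\omega^2f=\nabla_w^2\Psi_{\xi_0}$ is negative definite. After shrinking $U_\nu$ again, we therefore have $\nabla_\omega^2\hat\ell\le-cnI$ on $U=U_\omega\times U_\nu$, for a fixed ball $U_\omega$ about $\omega_0$. For $\theta=(\omega,\nu)\in U$, it follows that
\[
\hat\ell(\hat\theta_\MLE)-\hat\ell(\theta)\ge c\bigl(|\nu-\hat\nu_\MLE|^2+n|\omega(\nu)-\hat\omega_\MLE|^2+n|\omega-\omega(\nu)|^2\bigr)\ge c|\theta-\hat\theta_\MLE|^2.
\]
Since $N\eps^2=1/n\to0$, Theorem~\ref{T:MLE}(a)--(b) applies. We have $\eps=1/n$ and $\se_{\max}=O(1)$, and the coordinates of $\omega$ have standard errors $O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:joint}]
Let $y_0=\E(Y)$ and $B=\nabla\E(Y)$ at $\theta_0$. At $(\theta_0,y_0)$ we have $\nabla_\theta f=0$ and $\nabla_\theta^2f=-B^T(K_0'')^{-1}B\le-4\beta I$ for some $\beta>0$. Choose a closed ball $U$ of radius $2\rho$ about $\theta_0$, and a neighbourhood $O$ of $y_0$, such that on $U\times O$ the saddlepoints stay near $z_*$, $\nabla^2_\theta f\le-3\beta I$, and $|\nabla_\theta f(\theta_0,y)|\le\beta\rho/2$.

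If $n$ is large and every $x^{(i)}/n$ lies in $O$, then
\begin{equation}\label{good}
\nabla^2\hat\ell\le-2\beta NI\text{ on }U,\qquad|\nabla\hat\ell(\theta_0)|\le\beta\rho N.
\end{equation}
So $\hat\theta_\MLE$ is within $\rho$ of $\theta_0$, and \eqref{growth} holds with $\Lambda=\beta N$. Theorem~\ref{T:MLE} bounds the error by $C\eps/N=Cn^{-2}$. By Chernoff's bound, each $x^{(i)}/n$ lies outside $O$ with probability at most $Ce^{-cn}$, and a union bound gives the first claim.

If the support is finite and smooth, the first two derivatives of $\log\hat L$ are $O(n)$ for every possible observation, by the proof of Theorem~\ref{T:finite}(a). So \eqref{good} holds as long as the proportion of observations outside $O$ is below a small constant. By Markov's inequality this fails with probability at most $Ce^{-cn}$. Now apply Theorem~\ref{T:finite}(a).
\end{proof}

\section{Examples: proof of Proposition~\ref{P:sharp}}

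For $|\theta|<1$, let $v(\theta)\in\R^{15}$ consist of the $14$ monomials of degrees $1$ to $4$ in $\theta_1,\theta_2$, followed by a positive entry chosen so that $|v(\theta)|=4$. Let $Y=(Y',Y'')$ have independent components
\[
Y'\sim\mathcal N(v(\theta),I),\qquad Y''=\frac{T-\alpha}{\sqrt\alpha},\qquad\text{where }T\sim\mathrm{Gamma}(\alpha,1),\quad\alpha=1+\theta_2.
\]
Let $P$ be a polynomial of degree at most four with no constant term and with coefficients bounded by $10$. Let $y'$ be its coefficient vector followed by a zero, and take $k$ copies of the observation $x=n(y',0)$.

The saddlepoint is $(y'-v(\theta),0)$. For $\theta\in U$ it lies in a fixed compact set, near which (A1)--(A2) are immediate from the normal and Gamma generating functions. The saddlepoint approximation is exact for the normal component and equals $(2\pi n)^{-1/2}$ for the other. The true density of the latter at $0$ is $\sqrt\alpha\,(n\alpha)^{n\alpha-1}e^{-n\alpha}/\Gamma(n\alpha)$. Since $|v(\theta)|$ is constant,
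\[
\hat\ell(\theta)=NP(\theta)+\text{constant},\qquad\nabla\ell=\nabla\hat\ell+(0,g).
\]
Here, by the Stirling series for the digamma function $\psi$,
\[
g=kn\Bigl(\log(n\alpha)-\frac1{2n\alpha}-\psi(n\alpha)\Bigr)=\frac{\eps}{12\alpha^2}\bigl(1+O(n^{-2})\bigr).
\]

(a) Take $P(\theta)=-\theta^TJ\theta/(2N)$, where
\[
J^{-1}=\begin{pmatrix}\sigma_1^2&\sigma_1\sigma_2/2\\ \sigma_1\sigma_2/2&\sigma_2^2\end{pmatrix}.
\]
Then $J\le2NI$ and $\sigma_2^2\le\se_{\max}^2\le\frac32\sigma_2^2$. Theorem~\ref{T:MLE} applies with $\hat\theta_\MLE=0$ and $\Lambda=\lambda/2$. The true score equation gives $\theta_\MLE=g\cdot(\sigma_1\sigma_2/2,\ \sigma_2^2)^T$, and $g\asymp\eps$.

(b) Let $t=\eta n^{-2/3}$ for a small constant $\eta>0$, and take
\[
P(\theta)=-|\theta|^2w,\qquad w=(t-\theta_1)^2+n^{-3}.
\]
The unique maximiser of $\hat\ell$ is $0$. We have $\lambda=2N(t^2+n^{-3})$, so $\lambda^3/(N\eps^2)\to8\eta^6$. A critical point of $\ell$ in $U$ would satisfy
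\[
\theta_1w=|\theta|^2(t-\theta_1),\qquad\theta_2w=\frac g{2N}\ge cn^{-2},
\]
with $c$ independent of $\eta$. For large $n$, the second relation forces $\theta_2>0$ and $0<w\le2(t-\theta_1)^2$. The first then shows that $\theta_1$ and $t-\theta_1$ have the same sign, so $0<\theta_1<t$. It also gives $|\theta|^2\le2\theta_1(t-\theta_1)\le t^2$. Hence $\theta_2w\le2t^3=2\eta^3n^{-2}$, which is a contradiction once $2\eta^3<c$.\qed

\end{document}
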